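\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\head}[1]{\vskip.2cm\noindent\textbf{#1}}

\begin{document}
\title[Cotangent bundles to flag varieties of all types]
{Cotangent bundles to flag varieties of all types, and tensor products}
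\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple group $G$, we show that the nilpotent orbit closures,
the cotangent bundles $T^*G/P$ and the conormal varieties to Schubert
varieties are compactified by the zeros of the vector field $t^2d/dt$
on affine Schubert cells. Outside type $\mathbf A$, Schubert varieties
alone do not suffice. The compactification of $T^*G/P$ is a component of
a flat limit of $G/P\times G/P^-$. From such limits we obtain, for simply
laced $G$, an extension of the Parthasarathy--Ranga Rao--Varadarajan
theorem in which components of tensor products are attached to nilpotent
elements.
\end{abstract}
\maketitle

\section{Introduction}
We work over $K=\mathbb C$. Let $G$ be a simple group of adjoint type,
$\g$ its Lie algebra and $\cN\subset\g$ the nilpotent cone. For a
parabolic subgroup $P$ with nilradical $\fu$, the cotangent bundle to
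$G/P$ is
$$T^*G/P=\{(e,gP)\in\cN\times G/P\mid e\in\Ad(g)\fu\}.$$

In type $\mathbf A$, Lusztig (cf.\ \cite{lu1,lu2}) embedded nilpotent
orbit closures, and their analogues for cyclic quivers, as open subsets
of affine Schubert varieties. Lakshmibai (cf.\ \cite{la}) did the same
for the cotangent bundle to the Grassmannian, and this was extended to
cominuscule $G/P$ in \cite{lrs}. For the other flag varieties of type
$\mathbf A$ there are embeddings into affine flag varieties
(cf.\ \cite{mv,lss,ls1}). In other types, certain small nilpotent orbits
are related to Schubert varieties in \cite{ah}. Already in the
cominuscule case, the closure of a conormal variety need not be a
Schubert variety (cf.\ \cite{ls2}). Lakshmibai, Seshadri and Singh
\cite[\S1]{lss} asked for embeddings of $T^*G/P$ for all $G$ and $P$, and
for compactifications of conormal varieties.

The theorems of Lusztig and Lakshmibai do not extend as they stand:
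outside type $\mathbf A$, the cone $\cN$ is not open in any Kac--Moody
Schubert variety (cf.\ Proposition \ref{no}). We show that they extend
once a single equation is added. The vector field $\partial=-t^2d/dt$ acts
on the affine flag varieties. Take its zeros on one Schubert cell, and
then take the closure. We obtain in this way a compactification of every
nilpotent orbit closure, also in a cyclically graded Lie algebra
(cf.\ Theorem \ref{nilp}, Corollary \ref{cyc}), of every $T^*G/P$
(cf.\ Theorem \ref{ctgt}), and of the conormal variety to every Schubert
variety in $G/P$ (cf.\ Theorem \ref{con}). In the last two cases the
zeros are subject to a linear condition at $t=0$. For the Grassmannian we
recover the Schubert variety of \cite{la}.

These compactifications occur in flat limits of products of two flag
varieties (cf.\ Theorem \ref{deg}). This leads to our main application.
Let $G$ be simply laced, identify weights with coweights, and let
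$E(\lambda)$ be the irreducible $\g$-module with extremal weight
$\lambda$. For arbitrary weights $\lambda,\mu$ we prove that
$$E(\lambda+\mu-h)\subset E(\lambda)\otimes E(\mu)$$
whenever $h$ is the characteristic of a nilpotent element $x$ that is
homogeneous for $\lambda+\mu$ and satisfies a sign condition
(cf.\ Theorem \ref{prv}). For $x=0$ this is the PRV theorem of Kumar
\cite{k1} and Mathieu \cite{ma}. For a root vector $x$ it gives the root
components of \cite{k2}; extensions of the PRV theorem along roots are
found in \cite{mpr}. As a special case, the weighted Dynkin diagram of
\emph{every} element of the nilradical defined by a dominant weight $\nu$
is a highest weight of $E(\nu)^*\otimes E(\nu)$. No stretching of the
weights is needed. To our knowledge saturation (cf.\ \cite{k4}) is open
for $\mathbf E_7$ and $\mathbf E_8$, so there the result cannot be read
off from the Horn inequalities.

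Several tools come from elsewhere. Loci defined by a connection appear in
\cite{fz}, and their intersections with Schubert cells are studied in
\cite{lllm,ba}. The flat limits of \S\ref{degen} are those of Bartlett
\cite{ba}, who determined their components for regular coweights; in
particular, the irreducibility in Proposition \ref{ex}(1) is his. We also
use Zhu's degeneration of Schubert varieties \cite{zhu}.

Our results fall short of the aims of \cite{la,lss} in one respect: they
give neither the equations of conormal varieties nor normality statements
for the compactifications. Also, our criterion for irreducibility of the
flat limit is only a sufficient one.

Notation and standard facts are collected in \S\ref{prelim}. The zero
loci are defined in \S\ref{field} and computed in \S\ref{main}. Nilpotent
orbits are treated in \S\ref{orbits}, cotangent bundles and conormal
varieties in \S\ref{bundle}, flat limits in \S\ref{degen}, and tensor
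products in \S\ref{tensor}.

\section{Affine Schubert varieties}\label{prelim}
Put $F=K((t))$, $A=K[[t]]$ and $u=t^{-1}$. Fix $T\subset B=TU\subset P$,
with Weyl group $W$ and $\mathfrak n=\mathrm{Lie}\,U$. Let $\rho$ be the
coweight with value $1$ on each simple root. We regard cocharacters also
as elements of $\g$. We write $\lambda^+$ for the dominant conjugate of
$\lambda$, and $\lambda^*=(-\lambda)^+$. A dominant coweight $\nu$ gives
a grading $\g=\bigoplus\g_j$, and parabolic subgroups $P_\nu,P_\nu^-$
with Lie algebras $\g_{\ge0},\g_{\le0}$.

Let $\cG=G(F)$, $G_0=G(A)$ and $\Gr=\cG/G_0$. Let
$G_1\subset\cB\subset\cQ$ be the inverse images in $G_0$ of
$1\subset B\subset P$. For $w$ in the extended affine Weyl group, $X(w)$
denotes the closure of the Schubert cell $\cB w\cQ/\cQ$. For dominant
$\nu$, let $\Gr_\nu=G_0t^\nu G_0/G_0$. Its closure is the Schubert
variety $X(\nu)=\bigcup_{\eta\le\nu}\Gr_\eta$, of dimension
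$\sum_{\alpha>0}\alpha(\nu)$. We shall use the following standard facts
(cf.\ \cite{k3}).

\head{Fact 1:} Let $\cG^-=\{g\in G(K[u])\mid g(0)=1\}$. Then $\cG^-$
maps isomorphically onto an open subset $\Omega\subset\Gr$. The inverse
image $\Omega_P\subset\cG/\cQ$ of $\Omega$ is identified with
$\cG^-\times G/P$ by multiplication.

\head{Fact 2:} There is a $G$-equivariant fibration
$\Gr_\nu\to Gt^\nu\cong G/P_\nu^-$, obtained by taking limits under loop
rotation. Its fiber $G_1t^\nu$ is isomorphic, by $n\mapsto t^\nu nG_0$, to
the unipotent group $N_\nu=t^{-\nu}G_1t^\nu\cap\cG^-$, and
$$\mathrm{Lie}\,N_\nu=\bigoplus_{j\ge2}\ \bigoplus_{1\le k\le j-1}u^k\g_j.$$

\head{Fact 3:} The image of $G_0\cap t^{-\nu}G_0t^\nu$ in $G$ is $P_\nu$.
Hence the $G_0$-orbits in $\cG/\cQ$ over $\Gr_\nu$ are those of the
points $t^\nu w\cQ$, $w\in W$. The part of such an orbit over
$G_1t^\nu$ consists of the points $t^\nu ng\cQ$ with $n\in N_\nu$ and
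$gP\in P_\nu wP/P$.

\head{Fact 4:} The fixed locus of loop rotation on $\Gr$ is
$\bigcup_\nu Gt^\nu$. Thus if $g^{-1}dg$ has at most a simple pole at
$t=0$, then $gG_0\in Gt^\nu$ for some $\nu$, and the residue is conjugate
to $\nu$.

\vskip.2cm
A \emph{characteristic} of $e\in\cN$ is the middle element $h$ of an
$\mathfrak{sl}_2$-triple $(e,h,f)$; for $e=0$ it is $0$. It is a
cocharacter. The dominant coweight $h^+$ depends only on the orbit $\cO$
of $e$, and determines $\cO$ (cf.\ \cite[Ch.~3]{cm}). We denote it by
$h_\cO$.

\section{The vector field $\partial$}\label{field}
Let $\partial=d/du=-t^2d/dt$. For $g\in\cG$, set
$$a(g)=g^{-1}\partial g\in\g(F).$$
We have $a(gk)=\Ad(k^{-1})a(g)+a(k)$, and $a(k)\in t^2\g(A)$ for
$k\in G_0$. Therefore
\begin{align*}
\cV&=\{gG_0\mid a(g)\in\g(A)\}\subset\Gr,\\
\cV_P&=\{g\cQ\mid a(g)\in\fu+t\g(A)\}\subset\cG/\cQ
\end{align*}
are well-defined closed subsets. We give them the reduced structure. They
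are stable under $G$ and under loop rotation. The set $\cV$ is the zero
locus of $\partial$ on $\Gr$, and $\cV_P$ is the part of its zero locus
on $\cG/\cQ$ where the Levi component of $a(g)$ vanishes at $t=0$. Since
$a(t^\nu)=-t\nu$, both sets contain all $T$-fixed points. Define
$$\cV_\nu=\cV\cap\Gr_\nu,\qquad V(\nu)=\overline{\cV_\nu},\qquad
V_P(w)=\overline{\cV_P\cap\cB w\cQ/\cQ}.$$
Then $V(\nu)\subset X(\nu)$ and $V_P(w)\subset X(w)$ are projective.

\begin{lem}\label{big}
The maps
$$\psi(e)=\exp(ue)G_0,\qquad\phi(e,gP)=\exp(ue)g\cQ$$
are $G$-equivariant isomorphisms $\cN\to\cV\cap\Omega$ and
$T^*G/P\to\cV_P\cap\Omega_P$.
\end{lem}
\begin{proof}
For $m\in\cG^-$, the element $a(m)$ is a polynomial in $u$. So it lies in
$\g(A)$ if and only if it is a constant $e$, that is, if and only if
$m=\exp(ue)$. This series is a polynomial exactly when $e$ is nilpotent.
The inverse of $\psi$ is the morphism $m\mapsto(\partial m)(0)$. For
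$g\in G$ we have $a(\exp(ue)g)=\Ad(g^{-1})e$, which gives the assertion
on $\phi$ in view of Fact 1.
\end{proof}

\section{The main Lemma}\label{main}
For a dominant coweight $\nu$, put
$$D(\nu)=\sum_{\alpha>0}\min(\alpha(\nu),2)=\dim\g-\dim\g_0-\dim\g_1.$$

\begin{lem}\label{cell}
\textup{(1)} $\cV_\nu$ is smooth and irreducible, of dimension $D(\nu)$.

\textup{(2)} For each $G_0$-orbit $C\subset\cG/\cQ$, the variety
$\cV_P\cap C$ is smooth and irreducible.
\end{lem}
\begin{proof}
Let $\mathfrak m=u^{-1}\mathrm{Lie}\,N_\nu$, a space stable under
$\Ad N_\nu$. For $n\in N_\nu$, we have
$$b(n):=a(t^\nu n)+t\nu=n^{-1}\partial n-u^{-1}(\Ad(n^{-1})\nu-\nu)
\in\mathfrak m.$$
Write $n=\exp(\sum u^ky_{j,k})$, where $y_{j,k}\in\g_j$ and
$1\le k\le j-1$. The $\g_j$-component of $b(n)$ is
$$\sum_{k=1}^{j-1}(k-j)u^{k-1}y_{j,k}
+(\text{a polynomial in the }y_{j',k'}\text{ with }j'<j).$$
None of the numbers $k-j$ is zero. Solving successively for
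$j=2,3,\dots$, we see that $b:N_\nu\to\mathfrak m$ is an isomorphism of
varieties.

Now $t^\nu nG_0\in\cV$ if and only if
$b(n)\in\mathfrak m\cap\g(A)=\g_{\ge2}$. By Fact 2, $\cV_\nu$ is thus a
homogeneous fiber bundle over $G/P_\nu^-$, whose fiber is isomorphic to
the affine space $\g_{\ge2}$. This proves (1).

Let $e=b(n)\in\g_{\ge2}$ and $g\in G$. Then $t^\nu ng\cQ\in\cV_P$ if and
only if $e\in\Ad(g)\fu$. By Fact 3, $\cV_P\cap C$ is a homogeneous fiber
bundle over $G/P_\nu^-$ with fiber
$$\{(e,gP)\mid gP\in P_\nu wP/P,\ e\in\g_{\ge2}\cap\Ad(g)\fu\}.$$
As $\g_{\ge2}$ is $P_\nu$-stable, this is a vector bundle over the orbit
$P_\nu wP/P$. This proves (2).
\end{proof}

\begin{remark}
Comparing dimensions, we have $V(\nu)=X(\nu)$ if and only if
$\alpha(\nu)\le2$ for all roots $\alpha$. This explains why $\partial$
does not appear in the cominuscule case.
\end{remark}

\section{Nilpotent orbits}\label{orbits}
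\begin{thm}\label{nilp}
Let $\cO\subset\g$ be a nilpotent orbit, and $h=h_\cO$. Then $\psi$
identifies $\cO$ with $\cV_h\cap\Omega$, and $\overline\cO$ with the dense
open subset $V(h)\cap\Omega$ of $V(h)$.
\end{thm}
\begin{proof}
The matrix $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$
has elementary divisors $t^{-1},t$. Applying the homomorphism
$SL_2\to G$ attached to $e\in\cO$, we get $\psi(e)\in\Gr_h$. Distinct
orbits have distinct $h_\cO$, so Lemma \ref{big} gives
$\psi(\cO)=\cV_h\cap\Omega$. This open subset is dense in $V(h)$ by
Lemma \ref{cell}. Taking closures in $\Omega$ gives the last assertion.
\end{proof}

\subsection{Cyclic gradings:}
Let $\vartheta$ be an automorphism of $G$ of finite order, and $\zeta$ a
root of unity of the same order. The group $H=(G^\vartheta)^\circ$ acts on
the $\zeta$-eigenspace $\g^\zeta$ of $\vartheta$. Inner automorphisms in
type $\mathbf A$ give the cyclic quivers. Define an automorphism of $\cG$
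by $\sigma(g)(u)=\vartheta(g(\zeta^{-1}u))$. It preserves $G_0$, $\Omega$
and $\cV$. Let $\mathcal H$ be the identity component of $G_0^\sigma$, a
parahoric subgroup of the twisted loop group $\cG^\sigma$.

\begin{cor}\label{cyc}
Let $\cO'\subset\g^\zeta$ be a nilpotent $H$-orbit, and let $C$ be the
$\mathcal H$-orbit containing $\psi(\cO')$. Then $\psi$ identifies
$\overline{\cO'}$ with a dense open subset of $\overline{\cV\cap C}$.
\end{cor}
\begin{proof}
Let $\cO=G\cdot\cO'$ and $h=h_\cO$. The point $\psi(e)$ is fixed by
$\sigma$ if and only if $e\in\g^\zeta$. In particular, $\sigma$ preserves
$\Gr_h$. The fixed loci $\cO\cap\g^\zeta$, $\Gr_h^\sigma$ and
$\cV_h^\sigma$ are smooth. Taking invariants in the tangent spaces to the
orbits, we see that $\cO'$ is open in $\cO\cap\g^\zeta$, and that $C$ is a
connected component of $\Gr_h^\sigma$. Hence $\cV\cap C$ is smooth, and
$\psi(\cO')$ is open in it. Loop rotation contracts both $C$ and
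$\cV\cap C$ onto $C\cap Gt^h$. So $\cV\cap C$ is connected, and therefore
irreducible. We conclude as in Theorem \ref{nilp}.
\end{proof}

We now show that some equation has to be added to the Schubert conditions.

\begin{prop}\label{no}
If $\cN$ is isomorphic to an open subset of a Schubert variety $X$ in a
Kac--Moody flag variety, then $G$ is of type $\mathbf A$.
\end{prop}
\begin{proof}
Let $r$ be the rank of $G$. The singular locus of $\cN$ is irreducible,
of codimension $2$. Its transversal singularity is Kleinian
(cf.\ \cite{sl}). It has the type of $G$ if $G$ is simply laced, and the
types $\mathbf A_{2r-1},\mathbf D_{r+1},\mathbf E_6,\mathbf D_4$ for $G$
of types $\mathbf B_r,\mathbf C_r,\mathbf F_4,\mathbf G_2$.

The closure of this locus in $X$ is a component of the singular locus of
$X$, hence the closure of a Schubert cell $C$. A Zariski neighborhood of
$C$ is a product $C\times S$, where the surface $S$ is the intersection of
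$X$ with the opposite cell. The Kac--Moody torus has finitely many fixed
points and stable curves in $X$ (cf.\ \cite[\S12.1]{k3}), so it has a
dense orbit in $S$. The normal surface singularity of $S$ is therefore
toric, and its local fundamental group is cyclic. Thus $G$ is of type
$\mathbf A_r$ or $\mathbf B_r$.

In type $\mathbf B_r$, count the crepant exceptional divisors dominating
the singular locus. The product structure gives $2r-1$ of them. The
Springer resolution gives $r$ of them, one for each simple root. Hence
$r=1$.
\end{proof}

\section{Cotangent bundle}\label{bundle}
The irreducible variety $\phi(T^*G/P)$ meets finitely many $G_0$-orbits.
Let $C_P$ be the one containing its generic point. By Theorem \ref{nilp},
it lies over $\Gr_{h_\cO}$, where $\cO$ is the Richardson orbit of $P$.
Its closure is a $G_0$-stable Schubert variety $X(\kappa_P)$.

\begin{thm}\label{ctgt}
The map $\phi$ identifies $T^*G/P$ with a dense open subset of
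$V_P(\kappa_P)$. The projection $V_P(\kappa_P)\to V(h_\cO)$ extends the
Springer map $T^*G/P\to\overline\cO$.
\end{thm}
\begin{proof}
By Lemma \ref{cell}, $\cV_P\cap C_P$ is irreducible. Its intersection with
the open Schubert cell of $C_P$ is non-empty, since it contains a
$T$-fixed point. Its intersection with $\phi(T^*G/P)$ is non-empty and
open, by Lemma \ref{big}. Hence both intersections have the closure
$V_P(\kappa_P)$. The second one is dense in $\phi(T^*G/P)$, which is open
in $\cV_P$. This proves the first assertion. The second follows from the
definitions of $\phi$ and $\psi$.
\end{proof}

For the Grassmannian we have $e^2=0$, so $\phi$ is the map of \cite{la},
and $V_P(\kappa_P)$ is the Schubert variety $X(\kappa_d)$ found there.

\subsection{Conormal varieties:}
For $w\in W$, the conormal bundle to the Schubert cell $BwP/P$ is
$$\Lambda_w=\{(e,gP)\in T^*G/P\mid gP\in BwP/P,\ e\in\mathfrak n\}.$$
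Its closure $\overline{\Lambda_w}$ is the conormal variety to the
corresponding Schubert variety. Let
$$C_w=t^{-\rho}\cdot(\cB\,t^\rho w\,\cQ/\cQ),$$
a translate of the affine Schubert cell indexed by $t^\rho w$.

\begin{thm}\label{con}
We have $\phi(\Lambda_w)=\cV_P\cap C_w$. Thus $\phi$ identifies
$\overline{\Lambda_w}$ with a dense open subset of
$\overline{\cV_P\cap C_w}\subset t^{-\rho}X(t^\rho w)$.
\end{thm}
\begin{proof}
We have $\cB=U(A)\,T(A)\,U^-(tA)$. The group
$t^{-\rho}T(A)U^-(tA)t^\rho$ lies in $TG_1$, so it fixes $w\cQ$. Also
$t^{-\rho}U(A)t^\rho=N'\,U(A)$, where $N'\subset\cG^-$ is the unipotent
group with Lie algebra
$$\bigoplus_{\alpha>0}\ \bigoplus_{1\le k\le\alpha(\rho)}u^k\g_\alpha.$$
Hence $C_w\subset\Omega_P$, and $C_w=N'\times BwP/P$ in the coordinates
of Fact 1. Now $\exp(ue)\in N'$ if and only if $e\in\mathfrak n$. The
result follows from Lemma \ref{big}.
\end{proof}

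\section{Products of two flag varieties}\label{degen}
Let $\mathbf{Gr}\to\mathbb A^1$ be the Beilinson--Drinfeld Grassmannian.
Its fiber at $\ep$ parametrizes $G$-bundles on $\mathbb P^1$ with a
trivialization away from $t=0,\ep$. This fiber is $\Gr\times\Gr$ for
$\ep\ne0$, and $\Gr$ for $\ep=0$. For a coweight $\lambda$, let
$\iota\lambda$ be the corresponding weight under the invariant form for
which short coroots have square length $2$. Let $E(\lambda)$ be the
irreducible $\g$-module with highest weight $\iota\lambda^+$. If $G$ is
simply laced, every finite-dimensional irreducible module has this form.

\head{Fact 5:} The locus $\mathbf\Omega\subset\mathbf{Gr}$ where the
bundle is trivial is open. It parametrizes the maps
$m:\mathbb P^1\setminus\{0,\ep\}\to G$ with value $1$ at $u=0$.

\head{Fact 6} (cf.\ \cite[\S1]{zhu}): Let $\mathbf X\subset\mathbf{Gr}$ be
the closure of $X(\lambda^+)\times X(\mu^+)\times(\mathbb A^1\setminus0)$.
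It is flat and projective over $\mathbb A^1$, and its scheme-theoretic
fiber at $0$ is $X(\lambda^++\mu^+)$. It carries a line bundle $\cL$ which
is the level one bundle on the fiber at $0$, and the exterior product of
the level one bundles on the other fibers.

\vskip.2cm
The bundle $\cL$ is linearized for the simply connected cover of $G$.
On a Schubert variety the level one bundle is globally generated and has
no higher cohomology (cf.\ \cite[Ch.~8]{k3}). We normalize weights so that
its space of sections on $Gt^\lambda$ is $E(\lambda)^*$.

For coweights $\lambda,\mu$, let $\mathbf Y(\lambda,\mu)\subset\mathbf X$
be the closure of the family
$$Y_\ep=Gt^\lambda\times G(t-\ep)^\mu,\qquad\ep\ne0.$$
It is irreducible and flat over $\mathbb A^1$. Denote its fiber at $0$ by
$Y_0(\lambda,\mu)$. The condition that $t(t-\ep)d/dt$ preserve the adjoint
bundle over $\mathbb A^1$ is closed in $\mathbf{Gr}$, and it holds on
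$Y_\ep$. Hence, as sets,
\begin{equation}\label{inside}
Y_0(\lambda,\mu)\subset\cV\cap X(\lambda^++\mu^+)
=\bigcup_{\eta\le\lambda^++\mu^+}\cV_\eta.
\end{equation}

Now let $\nu$ be dominant, $P=P_\nu$ and $d=\dim G/P$. Let $\cO$ be the
Richardson orbit of $P$, let $h=h_\cO$, and let $\delta$ be the degree of
$T^*G/P\to\overline\cO$. Then $Y_0=Y_0(-\nu,\nu)$ is a flat limit of
$G/P\times G/P^-$.

\begin{thm}\label{deg}
\textup{(1)} The variety $G/P\times G/P^-$ has a $G$-equivariant flat
limit in $\cG/\cQ$ whose scheme-theoretic intersection with $\Omega_P$ is
$\phi(T^*G/P)$. Thus $V_P(\kappa_P)$ is a component of multiplicity one
of this limit.

\textup{(2)} $V(h)$ is a component of $Y_0$ of multiplicity $\delta$. We
have $h\le\nu+\nu^*$, with equality if $Y_0$ is irreducible.

\textup{(3)} If $D(\eta)<2d$ for all dominant $\eta<\nu+\nu^*$, then
$V(h)$ is the only component of $Y_0$.
\end{thm}
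\begin{proof}
Consider
$$\widetilde Z=\{(z,gP,\ep)\mid z\in\Ad(g)(-\ep\nu+\fu)\}.$$
It is irreducible and smooth over $\mathbb A^1$, with fiber $T^*G/P$ at
$0$. Its image $Z\subset\g\times\mathbb A^1$ is closed. The proper map
$\widetilde Z\to Z$ is an isomorphism over $\ep\ne0$, where the fiber is
the conjugacy class of $-\ep\nu$.

Let $\ep\ne0$ and $m\in Y_\ep\cap\mathbf\Omega$. The form $m^{-1}dm$ has
at most simple poles at $t=0,\ep$, and no other poles. Hence
\begin{equation}\label{ode}
\partial m=m\,\frac{z}{1-\ep u},\qquad m(0)=1,
\end{equation}
for some $z\in\g$. The residue at $t=0$ is $z/\ep$, so $z$ is conjugate to
$-\ep\nu$. Conversely, for such a $z$ the solution $(1-\ep u)^{-z/\ep}$
lies in $Y_\ep\cap\mathbf\Omega$.

In the adjoint representation, the Taylor coefficients of the solution of
\eqref{ode} are polynomials in $(z,\ep)$. Let $M=\max_\alpha\alpha(\nu)$.
For $(z,\ep)\in Z$ with $\ep\ne0$, the series $(1-\ep u)^Mm$ is a
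polynomial of degree at most $2M$. By continuity, this holds on all of
$Z$. We obtain a morphism $Z\to\mathbf\Omega$. It is a closed immersion,
since $z=(\partial m)(0)$. Its image is irreducible and agrees with
$\mathbf Y(-\nu,\nu)\cap\mathbf\Omega$ over $\ep\ne0$. Therefore
$$Z\cong\mathbf Y(-\nu,\nu)\cap\mathbf\Omega,$$
and at $\ep=0$ this map is $\psi$.

(1) Add to the data in $\mathbf{Gr}$ a reduction to $P$ at $t=0$. The
fiber at $\ep=0$ becomes $\cG/\cQ$. On $Y_\ep$, the residue at $t=0$ is
conjugate to $-\nu$, and so determines such a reduction. Take the closure
of the family lifted in this way. Its part over $\mathbf\Omega$ is
$\widetilde Z$, which proves (1).

(2) Pushing forward the divisor of $\ep$ along $\widetilde Z\to Z$, we
find that the fiber of $Z$ at $0$ has the cycle $\delta[\overline\cO]$.
The first assertion now follows from Theorem \ref{nilp}, and the
inequality from \eqref{inside}. The section $t^{\nu^*}(t-\ep)^\nu$ shows
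that $t^{\nu+\nu^*}\in Y_0$. If $Y_0$ is irreducible, this point lies in
$X(h)$, and so $h=\nu+\nu^*$.

(3) Each component of $Y_0$ has dimension $2d$. By \eqref{inside},
Lemma \ref{cell} and the hypothesis, its generic point lies in
$\cV_{\nu+\nu^*}$. Applied to $V(h)$, this gives $h=\nu+\nu^*$. Hence each
component is contained in $V(h)$, and is equal to it.
\end{proof}

\begin{prop}\label{ex}
The hypothesis of Theorem \ref{deg}(3) holds in the following cases.
\begin{enumerate}
\item $\nu=\rho$.
\item $\nu$ is minuscule.
\item $\nu=h/2$, where $h$ belongs to the orbit with $m$ Jordan blocks of
size $k$ in $\mathfrak{sl}_{km}$, in $\mathfrak{so}_{km}$ ($k$ odd), or in
$\mathfrak{sp}_{km}$ ($k$ even).
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $\eta<2\rho$, then $\eta-2\rho$ is not dominant. So
$\alpha(\eta)\le1$ for some simple root $\alpha$, and $D(\eta)<2\dim G/B$.

(2) If $\eta\le\nu+\nu^*$, then $\alpha(\eta)\le2$ for all roots. So
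$D(\eta)=\dim X(\eta)$, while $\dim X(\nu+\nu^*)=2d$.

(3) The orbit is even, so $\nu+\nu^*=h$ and $2d=D(h)$. Let $\eta\le h$ be
dominant. Its eigenvalues on $K^{km}$ are integers $j$ with $|j|<k$; let
$m_j$ be their multiplicities. Put
$$c_j=m_j+m_{j+1}-m,\qquad -k\le j\le k-1.$$
Then $\sum c_j=0$, and all the $c_j$ vanish if and only if $\eta=h$.

\head{Case 1:} $\g=\mathfrak{sl}_{km}$. Here
$\dim\g_0+\dim\g_1=\frac12\sum(m+c_j)^2-1$. Thus
$D(h)-D(\eta)=\frac12\sum c_j^2$, which is positive for $\eta\ne h$.

\head{Case 2:} $\g=\mathfrak{so}_{km}$ or $\mathfrak{sp}_{km}$. Put $s=1$
or $s=-1$ respectively. Here
$\dim\g_0+\dim\g_1=\frac14\sum(m+c_j)^2-\frac s2m_0$. We have
$c_{-1-j}=c_j$ and $m_i=\sum_{j\ge i}(-1)^{j-i}(m+c_j)$. Thus
$$D(h)-D(\eta)=\tfrac12\sum_{j\ge0}\bigl(c_j^2-s(-1)^jc_j\bigr)\ge0.$$
Suppose equality holds, so that $c_j\in\{0,s(-1)^j\}$ for $j\ge0$. In the
symplectic case, $m_0=-\#\{j\ge0\mid c_j\ne0\}$. In the orthogonal case,
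$m_1=-\#\{j\ge1\mid c_j\ne0\}$. Since multiplicities are non-negative and
$\sum_{j\ge0}c_j=0$, all the $c_j$ vanish in both cases.
\end{proof}

\begin{cor}
The compactification $V(2\rho)$ of $\cN$ is, as a cycle, a flat limit of
$G/B\times G/B$. If $G$ is simply laced, its degree for the level one
bundle is $(\dim\cN)!$.
\end{cor}
\begin{proof}
Take $\nu=\rho$, so that $\delta=1$ and $\dim\cN=2d$. By Weyl's dimension
formula, $G/B$ has degree $d!$ for the weight $\rho$. So the degree is
$\binom{2d}{d}(d!)^2$.
\end{proof}

\section{Tensor products}\label{tensor}
Let $\lambda,\mu$ be coweights, not necessarily dominant, and put
$\gamma=\lambda+\mu$. Let $\fa$ be the sum of the root spaces
$\g_\alpha$ over one of the following two sets of roots:
$$\{\alpha\mid\alpha(\mu)>0,\ \alpha(\lambda)>0\}\leqno{(I)}$$
$$\{\alpha\mid\alpha(\mu)>0,\ \alpha(\gamma)\le0\}\leqno{(II)}$$
In both cases $\fa$ is a nilpotent subalgebra. Note that
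$\alpha(\lambda)<0$ in case (II). Let $x\in\fa$ be an eigenvector of
$\gamma$, say $[\gamma,x]=cx$. Then $c\ge2$ in case (I), and $c\le0$ in
case (II). We also allow $x=0$, with any such $c$.

\begin{lem}\label{point}
The point $t^\gamma\exp(ux)G_0$ lies in $Y_0(\lambda,\mu)$.
\end{lem}
\begin{proof}
Let $g_0=t^\lambda(t-\ep)^\mu$, and consider the $\fa$-valued form
$$\xi=\Ad(g_0)(x)\,\frac{du}{1-\ep u}.$$
Writing $x=\sum x_\alpha$, its $\alpha$-component is
$$-t^{\alpha(\lambda)-1}(t-\ep)^{\alpha(\mu)-1}x_\alpha\,dt
=u^{-\alpha(\gamma)}(1-\ep u)^{\alpha(\mu)-1}x_\alpha\,du.$$
Thus $\xi$ is polynomial in $(t,\ep)$ in case (I), and in $(u,\ep)$ in
case (II). Solve $n^{-1}dn=\xi$ in the unipotent group $\exp\fa$, with
$n=1$ at $t=0$ in case (I), and at $u=0$ in case (II). The solution is a
finite sum of iterated integrals, so it is polynomial in the same
variables. Hence $g=ng_0$ defines a section of
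$\mathbf{Gr}\to\mathbb A^1$.

For $\ep\ne0$, we have
$$g^{-1}dg=\Bigl(\lambda+\frac x\ep\Bigr)\frac{dt}t
+\Bigl(\mu-\frac x\ep\Bigr)\frac{dt}{t-\ep}.$$
No root of $\fa$ vanishes on $\lambda$ or on $\mu$. So the two residues
are conjugate under $\exp\fa$ to $\lambda$ and $\mu$. By Fact 4, applied
at $0$ and at $\ep$, the section lies in $Y_\ep$. Its value at $\ep=0$
therefore lies in $Y_0(\lambda,\mu)$.

At $\ep=0$ we have $\xi=u^{-c}x\,du$, and hence
$$g=\exp\Bigl(\frac{u^{1-c}x}{1-c}\Bigr)t^\gamma
=t^\gamma\exp\Bigl(\frac{ux}{1-c}\Bigr).$$
Replacing $x$ by $(1-c)x$ gives the Lemma.
\end{proof}

\begin{lem}\label{occ}
If $t^\eta G_0\in Y_0(\lambda,\mu)$, then
$E(\eta)\subset E(\lambda)\otimes E(\mu)$.
\end{lem}
\begin{proof}
Let $X_0=X(\lambda^++\mu^+)$. As $\cL$ is globally generated on $X_0$, the
restriction $H^0(X_0,\cL)\to H^0(Gt^\eta,\cL)=E(\eta)^*$ is non-zero,
hence onto. As $H^1(X_0,\cL)=0$, the restriction
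$H^0(\mathbf X,\cL)\to H^0(X_0,\cL)$ is onto, by Fact 6. By complete
reducibility, there is a submodule $E\cong E(\eta)^*$ of
$H^0(\mathbf X,\cL)$ that does not vanish on $Gt^\eta$.

Now $Gt^\eta$ lies in the closure of the union of the $Y_\ep$, $\ep\ne0$.
So $E$ does not vanish on some such $Y_\ep$. Being irreducible, it embeds
in $H^0(Y_\ep,\cL)=E(\lambda)^*\otimes E(\mu)^*$.
\end{proof}

By the graded form of the Jacobson--Morozov theorem, $x$ has a
characteristic $h$ that commutes with $\gamma$. Then $\gamma-h$ is a
cocharacter of $G$, so its dominant conjugate and the module
$E(\gamma-h)$ are defined.

\begin{thm}\label{prv}
Let $\lambda,\mu$ be coweights, and let $\fa$ be given by \textup{(I)} or
by \textup{(II)}. Let $x\in\fa$ be zero or an eigenvector of
$\lambda+\mu$, and let $h$ be a characteristic of $x$ commuting with
$\lambda+\mu$. Then
$$E(\lambda+\mu-h)\subset E(\lambda)\otimes E(\mu).$$
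\end{thm}
\begin{proof}
By Lemma \ref{point}, $t^\gamma\exp(sux)G_0\in Y_0(\lambda,\mu)$ for all
$s\in K$. As $s\to\infty$, the $A$-lattice in $F^2$ spanned by $(1,0)$ and
$(su,1)$ tends to the lattice spanned by $(u,0)$ and $(0,t)$. Applying the
homomorphism $SL_2\to G$ attached to $(x,h)$, we see that $\exp(sux)G_0$
tends to $t^{-h}G_0$. Hence $t^{\gamma-h}G_0\in Y_0(\lambda,\mu)$. As
$Y_0(\lambda,\mu)$ is $G$-stable, it contains $t^{(\gamma-h)^+}G_0$. The
result follows from Lemma \ref{occ}.
\end{proof}

\begin{cor}
Let $\nu$ be dominant, and let $\cO$ be a nilpotent orbit meeting the
nilradical of $P_\nu$. Then $E(h_\cO)\subset E(\nu)^*\otimes E(\nu)$.
\end{cor}
\begin{proof}
Take $\lambda=-\nu$ and $\mu=\nu$ in case (II). Then $\gamma=0$, and $\fa$
is the whole nilradical. Finally, $-h$ is conjugate to $h$.
\end{proof}

For example, let $G$ be of type $\mathbf E_8$, and let $\nu$ be the highest
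root. The orbits meeting the nilradical are $0,A_1,2A_1,3A_1,A_2$. They
give modules of dimensions $1$, $248$, $3875$, $30380$, $27000$, which are
all the components of $\g\otimes\g$. For the Grassmannian of $d$-planes in
$K^n$, the orbits are those of the square-zero matrices of rank at most
$\min(d,n-d)$, and they give all the components of
$\mathrm{End}(\wedge^dK^n)$.

\end{document}
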